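\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
                  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bI}{{\mathbb I}}
\newcommand{\mto}{\mapsto}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\cg}{{\mathfrak g}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\begin{document}
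\begin{center}
{\bf\Large A short proof of {\boldmath$L^1$}-regularity for\\[1.5mm]
groups of real analytic diffeomorphisms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Gl\"{o}ckner proved that the Lie group $\Diff^\omega(M)$ of real analytic
diffeomorphisms of a compact real analytic manifold is $L^1$-regular.
We give a shorter proof. The real analytic topology can be defined by
Banach algebra norms, each of which controls substitution into an analytic
function with no loss in the inner function. The flow equation can therefore
be treated by the implicit function theorem, one norm at a time.
This yields smooth dependence directly, at every time-dependent vector field.
Neither a continuity criterion for non-linear maps on direct limits
nor a passage from continuity to smoothness is needed.
\end{abstract}
{\bf Classification:} 22E65 (primary); 34A12, 46E10, 58D05.

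\section*{Introduction and statement of main results}
Throughout, $M$ is a compact real analytic manifold,
$G:=\Diff^\omega(M)$ is its Lie group of real analytic diffeomorphisms
\cite{KaM,DaS}, and $\cg:=\Gamma^\omega(TM)$ is the space of real analytic
vector fields, on which $G$ is modelled. We put $\bI:=[0,1]$.
Smoothness of maps between locally convex spaces is meant in the sense of
Keller's $C^\infty_c$-theory \cite{GaN}; in particular, smooth maps are
continuous. Our purpose is to give simpler proofs of two theorems
of Gl\"{o}ckner~\cite{Glo}.\\[3mm]
{\bf Parameter-dependence of flows.}
The first is \cite[Theorem~A]{Glo}. In it, $\AC_{L^p}$ refers to absolutely
continuous curves with derivative in $L^p$ (see~\ref{ac}).\\[3mm]
{\bf Theorem~A.}
\emph{Fix $p\in[1,\infty]$ and $t_0\in\bI$.}
\begin{itemize}
\item[\rm(a)]
\emph{Given $\gamma\in L^p(\bI,\cg)$ and $x\in M$, the problem
\begin{equation}\label{ode}
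\dot y(t)=\gamma(t)(y(t)),\qquad y(t_0)=x
\end{equation}
has a unique maximal Carath\'{e}odory solution
$t\mto\Fl^\gamma_{t,t_0}(x)$. It belongs to $\AC_{L^p}(\bI,M)$,
and $\Fl^\gamma_{t,t_0}\in G$ for all $t\in\bI$.}
\item[\rm(b)]
\emph{The curve $\Phi(\gamma)\colon t\mto\Fl^\gamma_{t,t_0}$
belongs to $\AC_{L^p}(\bI,G)$.}
\item[\rm(c)]
\emph{The map $\Phi\colon L^p(\bI,\cg)\to\AC_{L^p}(\bI,G)$ is smooth.}
\end{itemize}
{\bf The main result: {\boldmath$L^1$}-regularity.}
An \emph{evolution} of $\gamma\in L^p(\bI,\cg)$ is a curve
$\eta\in\AC_{L^p}(\bI,G)$ with $\eta(0)=e$ and $\dot\eta=\eta.\gamma$
almost everywhere; here $g.v$ and $v.g$ denote the left and right translates
of $v\in TG$ by $g\in G$. There is at most one such curve,
written $\Evol(\gamma)$. One calls $G$ \emph{$L^p$-regular} if $\Evol$ is
defined on all of $L^p(\bI,\cg)$ and smooth as a map to
$\AC_{L^p}(\bI,G)$. Asking only for smoothness into $C(\bI,G)$ gives the same
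notion \cite[Theorem~4.3.9]{Nik}, but we shall not need this.
These properties, introduced in \cite{MeR,Nik}, strengthen Milnor's
regularity~\cite{Mil}. The strongest is $L^1$-regularity.

Kriegl and Michor \cite{KaM} showed that $G$ is regular in the convenient
setting, and Dahmen and Schmeding \cite{DaS} that it is $C^1$-regular.
The following is the main result of~\cite{Glo}, where it is Theorem~C.\\[3mm]
{\bf Theorem~B.}
\emph{The group $G=\Diff^\omega(M)$ is $L^1$-regular. It is also $L^p$-regular
for all $p\in[1,\infty]$, and $C^0$-regular.}\\[3mm]
{\bf Methods.}
The proof in \cite{Glo} writes $L^1(\bI,\cg)$ as a locally convex direct
limit, by a theorem from~\cite{FMP}. Flows of small vector fields are built
in complex charts and glued, with Lipschitz estimates on each step of the limit.
A theorem on non-linear maps on direct limits \cite[Theorem~D]{Glo} then gives
continuity near~$0$. The flows are recognized as evolutions by comparison with
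the smooth diffeomorphism group, and a second general theorem
\cite[Theorem~E]{Glo} turns continuity into smoothness.

We use none of these results. We embed $M$ in $\R^N$ and describe the analytic
topology projectively, by norms $\|\cdot\|_w$ which are weighted sums of
Taylor coefficients. The weights can be chosen so that
\[
w_{k_1+\cdots+k_j}\leq w_j\,w_{k_1}\cdots w_{k_j}.
\]
Then $\|F\circ u\|_w$ is bounded by a continuous seminorm of the analytic
function~$F$, as long as $u$ has values in a fixed compact set and is bounded
in the \emph{same} norm $\|\cdot\|_w$ (Lemma~\ref{comp}).
In the flow equation the inner function is the unknown and the outer one is the
parameter. So for each $w$ we have a smooth equation in a single Banach space.
Its linearization is of Volterra type, and the implicit function theorem
applies at every parameter.

The outside results we use are recalled in Section~\ref{prelim} and
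in \ref{embed}--\ref{chart}. They are the implicit function theorem,
Carath\'{e}odory's theorem in finite dimensions, the analytic embedding theorem,
and the basic facts on the spaces and Lie groups occurring in the statements.
The general Theorems D--F of \cite{Glo}, which have other uses,
are not reproved here.\\[3mm]
{\bf General context.}
The ingredients have a history; our contribution is to combine them into
a proof of Theorems~A and~B.
Lemma~\ref{norms} is a variant of Vogt's description of the topology on analytic
germs~\cite{Vog}. We prove it by the compactness argument familiar from the
Banach--Dieudonn\'{e} theorem (compare Mujica~\cite{Muj}).
Jafarpour and Lewis \cite{JaL} brought such seminorms to the study of
time-dependent analytic vector fields. They were later used for the continuity
of composition operators \cite{Lew} and for continuous dependence of flows
on parameters \cite{Zha,LaZ}. The holomorphic extension in~\ref{step1} and
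the analyticity in~\ref{step2} are known as well
(cf.\ \cite{FMP,JaL,Jaf}); we include their short proofs.

Our Banach algebras are of the type studied by Dales and Davie~\cite{DaD}.
Inequalities for weights like the one above are standard in the theory of
ultradifferentiable functions, see \cite{RaS} and, for an approach through formal
power series,~\cite{Poe}. Obtaining smooth dependence from the implicit
function theorem in a space of curves is Robbin's method~\cite{Rob}.
For Fr\'{e}chet--Lie groups, $L^1$-regularity has been derived from a
sequence of Banach manifolds by Gl\"{o}ckner and Suri~\cite{GaS}.

\section{Preliminaries and notation}\label{prelim}
On $\R^n$ and $\C^n$ we use the maximum norm $|\cdot|$.
Likewise, a seminorm applied to a tuple of functions means the maximum over
the components. For compact $K\sub\R^n$ and $\rho>0$, let $K_\rho\sub\C^n$
be the union of the open polydiscs of radius $\rho$ centred at points of~$K$.

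\begin{numba}\label{calc}
A $C^1$-map $f$ is $C^{k+1}$ if $df$ is $C^k$. A map into a closed vector
subspace of a product of locally convex spaces is smooth if all its components
are smooth. See~\cite{GaN} for both facts.
\end{numba}

\begin{numba}\label{ac}
We take the following from \cite[Chapter~4]{Nik}.
For a locally convex space~$Y$, the space $L^p(\bI,Y)$ consists of the
Lusin measurable maps $\gamma\colon\bI\to Y$, modulo equality almost everywhere,
such that $\|q\circ\gamma\|_{L^p}<\infty$ for all continuous seminorms $q$
on~$Y$. These expressions define its topology. Lusin measurability means that
$\gamma$ has continuous restrictions to compact sets of measure arbitrarily
close to~$1$.

If $Y$ is sequentially complete, each such $\gamma$ has a primitive, given by
weak integrals. The primitives form the space $\AC_{L^p}(\bI,Y)$, which
$u\mto(u(0),u')$ identifies with $Y\times L^p(\bI,Y)$. Its inclusion in
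$C(\bI,Y)$ is continuous. Smooth maps take $\AC_{L^p}$-curves to
$\AC_{L^p}$-curves, and the chain rule holds. Thus such curves make sense in
manifolds with sequentially complete modelling spaces.

The set $\AC_{L^p}(\bI,G)$ is a Lie group under pointwise operations.
If $\psi$ is the inverse of a chart of $G$ with $\psi(0)=e$, defined on a
sufficiently small open $0$-neighbourhood $V\sub\cg$, then
$\xi\mto\psi\circ\xi$ is the inverse of a chart of $\AC_{L^p}(\bI,G)$,
defined on the open set of $V$-valued curves in $\AC_{L^p}(\bI,\cg)$.
\end{numba}

\begin{numba}\label{ift}
(Implicit function theorem, \cite[Theorem~2.3]{IMP}).
Let $P$ be a locally convex space, $\Omega$ an open subset of a Banach
space~$Y$, and $\Theta\colon P\times\Omega\to Y$ a smooth map.
Suppose that $\Theta(\gamma_0,u_0)=0$ and that the derivative of
$\Theta(\gamma_0,\cdot)$ at $u_0$ is invertible. Then there is a smooth
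$\Omega$-valued map $\beta$ on a neighbourhood of $\gamma_0$ with
$\beta(\gamma_0)=u_0$ and $\Theta(\gamma,\beta(\gamma))=0$.
\end{numba}

\begin{numba}\label{cara}
(Carath\'{e}odory's theorem, see \cite[Appendix~C]{Son}).
Consider a vector field $X_t(y)$, $t\in\bI$, on a finite-dimensional manifold,
measurable in $t$ and $C^1$ in~$y$. Suppose that, in charts, $X_t$ and its first
derivatives in $y$ are bounded on each compact set by an integrable function
of~$t$. Then initial value problems for $\dot y=X_t(y)$ have unique maximal
absolutely continuous solutions. Such a solution is defined on all of $\bI$ if it
stays in a compact set.
\end{numba}

\section{Preparations concerning {\boldmath$\Gamma^\omega(TM)$}}
In this section we describe the analytic topology by weighted norms.

\begin{numba}\label{embed}
By \cite{Gra}, we may assume that $M$ is an analytic submanifold of $\R^N$.
Let $\iota\colon M\to\R^N$ be the inclusion and $r\colon Z\to M$ the
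nearest-point retraction of an open tubular neighbourhood $Z\sub\R^N$;
it is analytic. For a function $f$ on $M$, we write
\[
\wt f:=f\circ r.
\]
For curves of functions, this notation is applied at each time.
Fix $\rho_0>0$ such that $M_{\rho_0}\cap\R^N\sub Z$.
\end{numba}

\begin{numba}\label{topo}
Let $\cA$ be the space of analytic functions $M\to\R$. Its usual topology, like
that of~$\cg$, is the locally convex direct limit topology defined by
holomorphic extensions to neighbourhoods of $M$ in a complexification~$M^*$.
Both are Silva spaces, hence Hausdorff and complete (see \cite{KaM,DaS}).

Let $H_\rho$ be the real Banach space of bounded holomorphic functions on
$M_\rho\sub\C^N$ which are real on~$M$. Pullback along holomorphic extensions of
$\iota$ and $r$ converts bounded holomorphic functions near $M$ in $\C^N$ into
such functions near $M$ in $M^*$, and back. It preserves values on $M$ and does
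not increase supremum norms. So $\cA$ carries the finest locally convex topology
for which all restriction maps $H_\rho\to\cA$ are continuous.

Put $E:=\cA^N$. In the same way, holomorphic extensions of $T\iota$ and $Tr$
show that the inclusion $\cg\to E$ and its left inverse
\[
\pi\colon E\to\cg,\qquad \pi(u)(x):=r'(x)u(x)
\]
are continuous. We regard $\cg$ as a complemented subspace of~$E$,
and $G$ as a subset of~$E$.
\end{numba}

\begin{numba}\label{chart}
Let $\exp\colon TM\to M$ be the exponential map of the induced Riemannian
metric. The map $T_xM\ni v\mto(x,\exp v)$ restricts to an analytic diffeomorphism
from a neighbourhood of the zero section onto an open neighbourhood of the
diagonal in $M\times M$. Call its inverse $\log$.
By the construction of $G$ in \cite{KaM,DaS}, the map
\[
\psi\colon V\to G,\qquad X\mto\exp\circ X
\]
is the inverse of a chart, for a small open $0$-neighbourhood $V\sub\cg$.
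We identify $\cg$ with $T_eG$ via $T_0\psi$. The formulas
\[
\Exp(y,v):=\exp_{r(y)}(r'(y)v),\qquad
\Log(y,z):=\log(r(y),r(z))\in T_{r(y)}M
\]
extend $\exp$ and $\log$ to $\R^N$-valued analytic maps on open subsets
of~$\R^{2N}$.
\end{numba}

\begin{numba}\label{AO}
For open $O\sub\R^n$, we give the space $\cA(O)$ of analytic functions
$O\to\R$ the topology defined by the seminorms
\[
\|F\|_{a,K}:=\sup_{y\in K}\;\sum_{\alpha\in\N_0^n}
a_{|\alpha|}\frac{|\partial^\alpha F(y)|}{\alpha!}.
\]
Here $|\alpha|$ is the order of the multi-index~$\alpha$, the set
$K\sub O$ is compact, and $a=(a_k)_{k\geq0}$ is a non-negative sequence
with $a_k^{1/k}\to0$. If $F$ extends to a holomorphic function on $K_\sigma$
bounded by~$C$, then Cauchy's estimates give
\begin{equation}\label{cauchy}
\|F\|_{a,K}\leq C\sum_\alpha a_{|\alpha|}\sigma^{-|\alpha|}<\infty.
\end{equation}
The operators $\partial_i$ are continuous on $\cA(O)$, since
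$\|\partial_iF\|_{a,K}\leq\|F\|_{b,K}$ with $b_0:=0$ and $b_k:=ka_{k-1}$.
For $f\in\cA$ and $k\in\N_0$, we set
\[
[f]_k:=\sup_{x\in M}\sum_{|\alpha|=k}\frac{|\partial^\alpha\wt f(x)|}{\alpha!}.
\]
By Cauchy's estimates, $[f]_k$ grows at most exponentially in~$k$.
\end{numba}

\begin{la}\label{ext}
\begin{itemize}
\item[\rm(a)]
The linear map $\cA\to\cA(Z)$, $f\mto\wt f$ is continuous.
In particular, the seminorms $[\,\cdot\,]_k$ are continuous.
\item[\rm(b)]
If $f\in\cA$, $0<\rho\leq\rho_0$ and $C:=\sum_k\rho^k[f]_k<\infty$,
then $f$ is the restriction of an element of $H_\rho$ of norm at most~$C$.
\end{itemize}
\end{la}
\begin{proof}
(a) Given $\rho>0$ and a compact set $K\sub Z$, there is $\sigma>0$ such that
$r$ extends to a holomorphic map $r^*\colon K_\sigma\to M_\rho$.
If $f=h|_M$ with $h\in H_\rho$, then $h\circ r^*$ extends $\wt f$ near $K$ and
is bounded by $\|h\|_\infty$. By (\ref{cauchy}), $\|\wt f\|_{a,K}$ is a
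continuous seminorm of~$h$. Now use~\ref{topo}.

(b) The Taylor series of $\wt f$ at $x\in M$ converges on the polydisc of
radius $\rho$ about~$x$, and its sum is bounded by~$C$. By the identity theorem,
the sum equals $\wt f$ at all real points of the polydisc. If two of these
polydiscs meet, their intersection is convex and contains a non-empty open
subset of~$\R^N$. So the sums agree on overlaps.
\end{proof}

\begin{numba}\label{weights}
A \emph{weight} is a sequence $w=(w_k)_{k\geq0}$ of the form
\[
w_0=1,\qquad w_k=\ve_k^{\,k-1}\quad(k\geq1),
\]
where $1\geq\ve_1\geq\ve_2\geq\cdots$ are positive and tend to~$0$.
Thus $w_k^{1/k}\to0$. If $k=k_1+\cdots+k_j$ with $j\geq1$ and all $k_i\geq1$, then
$k-1=(j-1)+\sum_i(k_i-1)$, while $\ve_k\leq\ve_j$ and $\ve_k\leq\ve_{k_i}$.
Hence
\begin{equation}\label{key}
w_{k_1+\cdots+k_j}\leq w_j\,w_{k_1}\cdots w_{k_j}.
\end{equation}
Let $B_w$ be the space of smooth functions $f\colon M\to\R$ for which
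\[
\|f\|_w:=\sup_{x\in M}\sum_\alpha
w_{|\alpha|}\frac{|\partial^\alpha\wt f(x)|}{\alpha!}<\infty.
\]
This is a Banach space, because Cauchy sequences converge in $C^\infty(M)$
and $\|\cdot\|_w$ is lower semicontinuous on $C^\infty(M)$.
The norm dominates the supremum norm. By Lemma~\ref{ext}\,(a), $\cA$ is
continuously included in~$B_w$, and clearly $w_k[f]_k\leq\|f\|_w$ for $f\in\cA$.
\end{numba}

\begin{la}\label{norms}
The norms $\|\cdot\|_w$, for all weights~$w$, define the topology of~$\cA$.
\end{la}
\begin{proof}
Let $U\sub\cA$ be an open $0$-neighbourhood. We must show that it contains
a ball about $0$ for one of the norms. For a positive sequence $b$ of at most
exponential growth, the set
\[
Q(b):=\{f\in\cA\colon [f]_k\leq b_k\mbox{ for all }k\}
\]
is compact. Indeed, it is closed, and by Lemma~\ref{ext}\,(b) it lies in the image
of a bounded subset of some~$H_\rho$, which is relatively compact in $H_{\rho/2}$
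by Montel's theorem. As $\delta\to0$, the sets $Q(\delta,\delta,\ldots)$ decrease
to $\{0\}$, so one of them lies in~$U$. Rescaling $U$, we may assume that
$Q(b^1)\sub U$ for $b^1:=(1,1,\ldots)$. Put $m_1:=1$.

Suppose that $m_{n-1}$ and $b^{n-1}$ have been chosen, with $Q(b^{n-1})\sub U$.
Replace the $k$th entry of $b^{n-1}$ by the larger number $n^{k-1}$ for all
$k\geq m$. As $m\to\infty$, the corresponding compact sets decrease
to $Q(b^{n-1})$. Hence some $m=m_n>m_{n-1}$ gives a sequence $b^n$ with
$Q(b^n)\sub U$.

Define a weight by $\ve_k:=1/n$ for $m_n\leq k<m_{n+1}$. Then
\[
b^n_k=1/w_k\;\mbox{ for }k<m_{n+1},\qquad
b^n_k=n^{k-1}\;\mbox{ for }k\geq m_{n+1}.
\]
Let $f\in\cA$ with $\|f\|_w\leq1$, so that $[f]_k\leq1/w_k$ for all~$k$.
As $[f]_k$ grows at most exponentially, there is $n$ with
$[f]_k\leq n^{k-1}$ for all $k\geq2$. Thus $f\in Q(b^n)\sub U$.
\end{proof}

\section{Preparations concerning composition}
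The next lemma contains the estimate on which the proof rests.

\begin{la}\label{comp}
Let $w$ be a weight.
\begin{itemize}
\item[\rm(a)]
$\|fg\|_w\leq\|f\|_w\|g\|_w$ for all $f,g\in B_w$.
\item[\rm(b)]
Let $O\sub\R^n$ be open, $K\sub O$ compact and $R>0$. Put $a_k:=R^kw_k$,
so that $a_k^{1/k}\to0$. Then
\[
\|F\circ v\|_w\leq\|F\|_{a,K}
\]
for all $F\in\cA(O)$ and $v\in B_w^n$ with $v(M)\sub K$ and $\|v\|_w\leq R$.
\end{itemize}
\end{la}
\begin{proof}
For a formal power series $P=\sum_\alpha c_\alpha z^\alpha$ in $N$ variables, put
$|P|_w:=\sum_\alpha w_{|\alpha|}|c_\alpha|$. Thus $\|f\|_w$ is the supremum of
$|P|_w$ over the Taylor series $P$ of $\wt f$ at points of~$M$.

(a) By (\ref{key}) and $w_2\leq w_0=1$, we have $w_{k+l}\leq w_kw_l$ for all
$k,l\geq0$. So $|\cdot|_w$ is submultiplicative.

(b) Fix $x\in M$ and let $P_i$ be the Taylor series of $\wt v_i-v_i(x)$ at~$x$.
It has no constant term, and $|P_i|_w\leq R$. Multiplying out and
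using~(\ref{key}), we get
\[
|P_1^{\beta_1}\cdots P_n^{\beta_n}|_w\leq w_{|\beta|}R^{|\beta|}=a_{|\beta|}
\quad\mbox{for all }\beta\in\N_0^n.
\]
The Taylor series of $\wt{F\circ v}=F\circ\wt v$ at $x$ is
\[
\sum_\beta\frac{\partial^\beta F(v(x))}{\beta!}\,
P_1^{\beta_1}\cdots P_n^{\beta_n}.
\]
Since $v(x)\in K$, its $|\cdot|_w$-norm is at most $\|F\|_{a,K}$.
\end{proof}

\begin{la}\label{smooth}
Let $B$ be $\cA$ or one of the spaces~$B_w$, and let $\cE$ stand for $C$
or~$L^p$. For open $O\sub\R^n$, let $\Omega$ be the open set of all
$u\in C(\bI,B^n)$ with $u(t)(M)\sub O$ for all~$t$. Then
\[
S\colon\cE(\bI,\cA(O))\times\Omega\to\cE(\bI,B),\qquad
S(\gamma,u)(t):=\gamma(t)\circ u(t)
\]
is smooth, with
\begin{equation}\label{dS}
dS\big((\gamma,u),(\gamma_1,h)\big)
=S(\gamma_1,u)+\sum_{i=1}^nS(\partial_i\gamma,u)\,h_i.
\end{equation}
\end{la}
\begin{proof}
Fix $u_0\in\Omega$. If $B=\cA$, fix also an arbitrary weight~$w$;
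by Lemma~\ref{norms}, it suffices to make estimates in each $\|\cdot\|_w$.
Choose $\delta>0$ such that the closed $\delta$-neighbourhood $K$ of the compact
set $\{u_0(t)(x)\colon t\in\bI,\,x\in M\}$ lies in~$O$.
By Lemma~\ref{comp}\,(b), there is a continuous seminorm $q$ on $\cA(O)$ with
\begin{equation}\label{e0}
\|F\circ v\|_w\leq q(F)
\end{equation}
whenever $\|v-u_0(t)\|_w<\delta$ for some~$t$. Suppose that $v$ and $v+h$ lie in
one of these balls. Apply Taylor's formula with integral remainder to $F$,
pointwise on~$M$. We may differentiate under the integral sign, so
(\ref{e0}) and Lemma~\ref{comp}\,(a) give
\begin{align}
\|F\circ(v+h)-F\circ v\|_w&\leq\|h\|_w\sum_iq(\partial_iF),\label{e1}\\
\Big\|F\circ(v+h)-F\circ v-\sum_i(\partial_iF\circ v)h_i\Big\|_w
&\leq\|h\|_w^2\sum_{i,j}q(\partial_i\partial_jF).\label{e2}
\end{align}
The sums on the right are continuous seminorms of~$F$.

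As $F\circ v$ is linear in~$F$, (\ref{e0}) and (\ref{e1}) show that
$F\circ v\in B$ is jointly continuous in $(F,v)$. Hence $S(\gamma,u)$ is
continuous, resp.\ Lusin measurable, if $\gamma$ is so. Now take
$F=\gamma(t)$ and $v=u(t)$, and pass to the supremum or the $L^p$-norm in~$t$.
By (\ref{e0}) and (\ref{e1}), $S$ is well defined and continuous. By
(\ref{e2}), its directional derivatives exist and are given by~(\ref{dS}).

Multiplication $\cE(\bI,B)\times C(\bI,B)\to\cE(\bI,B)$ is continuous
bilinear, by Lemma~\ref{comp}\,(a). So (\ref{dS}) shows that $dS$ is $C^k$
whenever $S$ is~$C^k$. By induction, $S$ is smooth.
\end{proof}

We apply $S$ to vector-valued $\gamma$ componentwise. Restricting to constant
curves, we see that composition $(F,v)\mto F\circ v$ is itself smooth,
with derivative as in~(\ref{dS}). This lets us compare $G$ with the ambient
space~$E$.

\begin{la}\label{incl}
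The inclusion $j\colon G\to E$ is smooth. Its tangent map is injective, and
$Tj(X.g)=(g,X\circ g)$ for $X\in\cg$ and $g\in G$. A curve $\eta\colon\bI\to G$
is $\AC_{L^p}$ if and only if $j\circ\eta$ is so.
\end{la}
\begin{proof}
The map $\psi_g\colon V\to G$, $X\mto\psi(X)\circ g$ is the inverse of a chart
around~$g$. By Lemmas~\ref{ext}\,(a) and~\ref{smooth},
\[
j(\psi_g(X))=\Exp\circ\,(g,\wt X\circ g)
\]
is smooth in~$X$, and its derivative at $0$ is $X\mto X\circ g$.
This proves smoothness of $j$ and the formula for~$Tj$. By the same lemmas,
\[
\kappa_g(u):=\Log\circ\,(\iota,\wt u\circ g^{-1})\in\cg
\]
is defined and smooth for $u$ near $g$ in~$E$. As $\kappa_g(g)=0$, some open
neighbourhood $W_g\sub E$ of $g$ is mapped into~$V$. The smooth map
$\psi_g\circ\kappa_g\colon W_g\to G$ is the identity on $W_g\cap G$.
Thus $j$ has smooth local left inverses, and the remaining assertions follow
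from the chain rule.
\end{proof}

\section{Proof of Theorem~A}
Let $\gamma\in L^p(\bI,\cg)$. By Lemma~\ref{ext}\,(a), we can apply \ref{cara}
to $\gamma$ on $M$ and to $\wt\gamma$ on~$Z$. As $M$ is compact, the maximal
solutions of (\ref{ode}) exist on all of~$\bI$, for every initial time.
They are $\AC_{L^p}$ because $|\dot y(t)|\leq[\gamma(t)]_0$.
By uniqueness, $\Fl^\gamma_{t,t_0}$ is a bijection of $M$ with inverse
$\Fl^\gamma_{t_0,t}$.

\begin{numba}\label{step1}
(Holomorphic extension of $\gamma$).
Put $c_k:=\int_0^1[\gamma(t)]_k\,dt$. For each weight~$w$, we have
\[
\sup_kw_kc_k\leq\int_0^1\|\gamma(t)\|_w\,dt<\infty.
\]
It follows that $(c_k^{1/k})_{k\geq1}$ is bounded. Otherwise we could find
$0=k_0<k_1<\cdots$ with $c_{k_n}\geq n^{k_n}$ for $n\geq1$, and the weight with
$\ve_k:=1/n$ for $k_{n-1}<k\leq k_n$ would satisfy $w_{k_n}c_{k_n}\geq n$.
Hence
\[
m(t):=\sum_k\rho^k[\gamma(t)]_k
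\]
is integrable for some $\rho\in\,]0,\rho_0]$. After changing $\gamma$ on a null
set, $m$ is finite everywhere. By Lemma~\ref{ext}\,(b), $\gamma(t)$ extends to a
holomorphic map $X_t\colon M_\rho\to\C^N$ bounded by $m(t)$.
Being given by Taylor series, $X_t(z)$ is measurable in~$t$.
By Cauchy's estimates, $X_t$ has Lipschitz constant $\ell(t):=2m(t)/\rho$
on each polydisc of radius $\rho/2$ centred in~$M$.
\end{numba}

\begin{numba}\label{step2}
(Proof of (a) and (b)).
Let $L:=\int_0^1\ell(t)\,dt$ and $\sigma:=e^{-L}\rho/2$.
For $x\in M$ and $z\in\C^N$ with $|z-x|<\sigma$, start the Picard iteration
at the real trajectory:
\[
z_0(t):=\Fl^\gamma_{t,t_0}(x),\qquad
z_{n+1}(t):=z+\int_{t_0}^tX_s(z_n(s))\,ds.
\]
By induction,
\[
|z_{n+1}(t)-z_n(t)|\leq\frac{|z-x|}{n!}\,\Big|\int_{t_0}^t\ell(s)\,ds\Big|^n,
\]
and so $|z_{n+1}(t)-z_0(t)|\leq e^L|z-x|<\rho/2$.
Thus the iterates are defined and holomorphic in~$z$, and they converge
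uniformly to a solution $t\mto\varphi_t(z)$ of $\dot y=X_t(y)$, $y(t_0)=z$.
By uniqueness, it does not depend on~$x$. We obtain holomorphic maps
$\varphi_t\colon M_\sigma\to M_{\rho/2}$ with
\[
\varphi_t|_M=\Fl^\gamma_{t,t_0}\quad\mbox{and}\quad
\|\varphi_t-\varphi_{t'}\|_\infty\leq\Big|\int_{t'}^tm(s)\,ds\Big|.
\]
So $\Fl^\gamma_{t,t_0}$ is analytic, and $\Phi(\gamma)\in C(\bI,E)$
by~\ref{topo}. As $t_0$ was arbitrary, the inverse $\Fl^\gamma_{t_0,t}$ is
analytic too. This proves~(a).

By Lemma~\ref{smooth}, $S(\wt\gamma,\Phi(\gamma))\in L^p(\bI,E)$. The equation
\begin{equation}\label{inteq}
\Phi(\gamma)(t)=\iota+\int_{t_0}^tS(\wt\gamma,\Phi(\gamma))(s)\,ds
\end{equation}
holds in $E$, since it holds after evaluation at each $x\in M$.
Hence $\Phi(\gamma)\in\AC_{L^p}(\bI,E)$, and (b) follows from Lemma~\ref{incl}.
\end{numba}

\begin{numba}\label{step3}
(Smoothness of $\Phi$ into $\AC_{L^p}(\bI,E)$).
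Fix a weight~$w$. In the Banach space $Y_w:=C(\bI,B_w^N)$, let $\Omega$ be the
open set of all $u$ with $u(t)(M)\sub Z$ for all~$t$.
By Lemmas~\ref{ext}\,(a) and~\ref{smooth}, the map
\[
\Theta\colon L^p(\bI,\cg)\times\Omega\to Y_w,\qquad
\Theta(\gamma,u)(t):=u(t)-\iota-\int_{t_0}^tS(\wt\gamma,u)(s)\,ds
\]
is smooth. By (\ref{inteq}), $\Theta(\gamma,\Phi(\gamma))=0$. Conversely, if
$\Theta(\gamma,u)=0$, then $t\mto u(t)(x)$ solves $\dot y=\wt\gamma(t)(y)$,
$y(t_0)=x$ for each $x\in M$. So $u=\Phi(\gamma)$ by uniqueness of solutions
in~$Z$.

The derivative of $\Theta(\gamma,\cdot)$ at $u$ is $\id-J$, where
\[
(Jh)(t)=\int_{t_0}^t\sum_{i=1}^NA_i(s)h_i(s)\,ds,\qquad
A_i:=S(\partial_i\wt\gamma,u)\in L^p(\bI,B_w^N).
\]
The function $\mu(s):=\sum_i\|A_i(s)\|_w$ is integrable, and induction gives
\[
\|(J^nh)(t)\|_w\leq\frac{1}{n!}\,\Big|\int_{t_0}^t\mu(s)\,ds\Big|^n\,
\|h\|_{Y_w}.
\]
Thus $\id-J$ has the inverse $\sum_{n\geq 0}J^n$. We can therefore apply \ref{ift}
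at $(\gamma_0,\Phi(\gamma_0))$ for every $\gamma_0\in L^p(\bI,\cg)$,
and the implicit function must be~$\Phi$. Hence $\Phi$ is smooth as a map
to~$Y_w$.

By Lemma~\ref{norms}, the diagonal map $C(\bI,E)\to\prod_wY_w$ is a linear
topological embedding. Its image is closed, as $C(\bI,E)$ is complete.
By~\ref{calc}, $\Phi$ is smooth as a map to $C(\bI,E)$. Then
$\Phi(\gamma)'=S(\wt\gamma,\Phi(\gamma))\in L^p(\bI,E)$ is smooth in $\gamma$
by Lemma~\ref{smooth}. So $\Phi$ is smooth as a map to $\AC_{L^p}(\bI,E)$.
\end{numba}

\begin{numba}\label{step4}
(Proof of (c)).
It remains to pass to a chart of $\AC_{L^p}(\bI,G)$. Fix $\gamma_0$, put
$\eta_0:=\Phi(\gamma_0)$, and let $\zeta:=\eta_0^{-1}$ be its inverse in that
group. Then $\zeta\in\AC_{L^p}(\bI,E)$ by Lemma~\ref{incl}.
For $u$ near $\eta_0$ in $\AC_{L^p}(\bI,E)$, define
\[
v:=(\iota,S(\wt u,\zeta)),\qquad \xi:=S(\Log,v),
\]
where $\iota$ and $\Log$ are regarded as constant curves.
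By Lemma~\ref{smooth}, the continuous curves $v$ and $\xi$ depend smoothly
on~$u$. By the chain rule and (\ref{dS}), they are $\AC_{L^p}$, with
\[
v'=\Big(0,\;S(\wt{u'},\zeta)+\sum_{i=1}^NS(\partial_i\wt u,\zeta)\,\zeta_i'\Big),
\qquad
\xi'=\sum_{i=1}^{2N}S(\partial_i\Log,v)\,v_i'.
\]
These $L^p$-curves also depend smoothly on~$u$, by Lemma~\ref{smooth} and the
continuity of multiplication. As $\xi$ has values in~$\cg$, composing with $\pi$
shows that $u\mto\xi=\xi_u$ is a smooth map to $\AC_{L^p}(\bI,\cg)$.

We have $\xi_{\eta_0}=0$. So for $\gamma$ near $\gamma_0$, the curve
$\xi_{\Phi(\gamma)}$ is $V$-valued, and
\[
\Phi(\gamma)=(\psi\circ\xi_{\Phi(\gamma)})\,\eta_0
\]
in the group $\AC_{L^p}(\bI,G)$. By \ref{ac} and~\ref{step3}, the right-hand
side is smooth in~$\gamma$. $\,\square$
\end{numba}

\section{Proof of Theorem~B}
Take $t_0=0$ in Theorem~A. Given $\gamma\in L^p(\bI,\cg)$, let
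$\eta:=\Phi(-\gamma)$. By (\ref{inteq}) and Lemma~\ref{incl},
\[
Tj(\dot\eta(t))=\big(\eta(t),-\gamma(t)\circ\eta(t)\big)
=Tj\big({-\gamma(t)}.\eta(t)\big)
\]
for almost all~$t$. Since $Tj$ is injective, $\dot\eta=-\gamma.\eta$.
Differentiating $\eta\eta^{-1}=e$, we find
\[
(\eta^{-1})^{\cdot}=-\eta^{-1}.\dot\eta.\eta^{-1}=\eta^{-1}.\gamma.
\]
Also $\eta(0)=e$. So $\gamma$ has the evolution
\[
\Evol(\gamma)=\Phi(-\gamma)^{-1}.
\]
It depends smoothly on $\gamma$, by Theorem~A\,(c) and smoothness of inversion in
$\AC_{L^p}(\bI,G)$. Thus $G$ is $L^p$-regular for each $p\in[1,\infty]$.

If $\gamma$ is continuous, then $\Evol(\gamma)$ is $C^1$ by its differential
equation. The inclusion $C(\bI,\cg)\to L^1(\bI,\cg)$ is continuous linear and
evaluation at time $1$ is smooth. Hence $\gamma\mto\Evol(\gamma)(1)$ is smooth
on $C(\bI,\cg)$, which is $C^0$-regularity. $\,\square$

\end{document}
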